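# Algebras containing distributions and ultradistributions: a short proof of the Debrouwere–Nigsch theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debrouwere and Nigsch proved that distributions on a manifold, and ultradistributions of Beurling or Roumieu type, embed into fine sheaves of differential algebras. The embeddings are coordinate invariant and preserve the product of smooth, respectively ultradifferentiable, functions. We give a one-page proof that uses no regularization and no estimates. The algebra is defined by generators and relations, and one linear projection on a stalk shows that the embedding is injective. An independent appendix verifies the same conclusions for the particular Colombeau quotient used by Debrouwere and Nigsch.

## 1. The theorem

Algebras are commutative, associative and unital over $\mathbb C$, and homomorphisms preserve the unit. We treat two settings together.

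**(S)** $X$ is a paracompact Hausdorff smooth manifold, $F=C^\infty$ and $E=\mathcal D'$. *Derivatives* are Lie derivatives along smooth vector fields. *Coordinate changes* are diffeomorphisms.

**(U)** $X\subseteq\mathbb R^n$ is open, $F=\mathcal E^*$ is the sheaf of ultradifferentiable functions, and $E=\mathcal D^{*\prime}$ is the sheaf of ultradistributions. Here $*$ is $(M_p)$ (Beurling type) or $\{M_p\}$ (Roumieu type). The positive sequence $M_p$ has $M_0=1$ and satisfies Komatsu's conditions (M.1), (M.2) and (M.3)′:
$$M_p^2\le M_{p-1}M_{p+1},\qquad M_{p+q}\le C_0H^{p+q}M_pM_q,\qquad \sum_{p\ge1}\frac{M_{p-1}}{M_p}<\infty .$$
*Derivatives* are $\partial_1,\dots,\partial_n$. *Coordinate changes* are real-analytic diffeomorphisms.

**Theorem 1** ([DN, Theorems 6.1 and 7.6]). *In both settings there are a sheaf of algebras $\mathcal G$ on $X$ and a linear sheaf morphism $\iota\colon E\to\mathcal G$ with the following properties.*

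- **(a)** *$\iota$ is injective on every open set, and $\sigma=\iota|_F$ is an algebra homomorphism.*
- **(b)** *For every derivative $D$ there is a derivation $\widehat D$ of the sheaf $\mathcal G$ with $\widehat D\iota=\iota D$.*
- **(c)** *Every coordinate change $\mu\colon X'\to X$ induces, functorially, an isomorphism $\widehat\mu$ between the sheaves of algebras on $X'$ and $X$. It satisfies $\widehat\mu\,\iota=\iota\,\mu_*$, and hence $\widehat\mu\,\sigma=\sigma\,\mu_*$.*
- **(d)** *$\mathcal G$ is fine.*

### Previous work

Colombeau [C] embedded distributions into a differential algebra while preserving the product of smooth functions. Diffeomorphism invariance was achieved by Grosser, Farkas, Kunzinger and Steinbauer [GFKS], building on work of Colombeau–Meril and Jelínek. Case (S) is due to Grosser, Kunzinger, Steinbauer and Vickers [GKSV]. The shortest treatments of the invariant distributional theory that I know are those of Nigsch [N1, N2, N3]. The last of these replaces asymptotic estimates by seminorm estimates.

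For ultradistributions, Debrouwere, Vernaeve and Vindas [DVV1] obtained an embedding that preserves the product of $\mathcal E^*$, without coordinate invariance. The only proof of case (U) that I know is the one in [DN].

All these invariant constructions form a quotient of moderate by negligible smooth maps on an infinite-dimensional space. They require estimates for smoothing kernels and a proof that the quotient is a sheaf.

### What is new

Section 2 is a complete proof of Theorem 1 that needs none of this machinery. Its tools, the symmetric algebra and sheafification, are standard. Algebraic approaches to multiplying distributions go back to König [Kö], whose products were not associative, and embeddings outside Colombeau's construction were studied by Vernaeve [V].

The point of the present proof is that the algebra can be defined without choices, which gives invariance at once. The approximate smoothing operators of [N2, DN] can then be replaced by an exact linear projection on a single stalk. This projection need not be continuous or commute with anything.

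Theorem 1 is an existence statement, and the sheaf of Section 2 is its universal solution rather than the quotient $\mathcal G_{\rm loc}$ used in [DN]. For readers who need that particular sheaf, the appendix proves (a)–(d) for it as well. Neither proof uses a result of [DN].

## 2. Proof of Theorem 1

We use only the following facts of the linear theory, all of which [DN] also takes as given. They are textbook facts in (S). For (U), see [K1, §§2 and 5] and [K2, p. 626].

- **(F1)** $E$ is a sheaf of vector spaces. $F$ is a subsheaf, and it is a sheaf of algebras under the pointwise product.
- **(F2)** Each derivative is a linear endomorphism of the sheaf $E$ that restricts to a derivation of $F$.
- **(F3)** Coordinate changes act functorially by isomorphisms $\mu_*$ of the sheaves $E$, and these restrict to algebra isomorphisms of the sheaves $F$.
- **(F4)** Every open cover of an open set has a subordinate locally finite partition of unity in $F$.

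**Step 1: construction.** For open $U\subseteq X$, let $S(U)$ be the symmetric algebra of the complex vector space $E(U)$. Write $[u]\in S(U)$ for the element of degree one given by $u\in E(U)$. Let $J(U)$ be the ideal generated by
$$[1]-1\qquad\text{and}\qquad [f][g]-[fg]\quad(f,g\in F(U)),$$
and put $A(U)=S(U)/J(U)$. The universal property of the symmetric algebra gives:

> $(\ast)$ A linear map from $E(U)$ to an algebra $B$, whose restriction to $F(U)$ is a homomorphism, induces a unique homomorphism $A(U)\to B$.

In particular, the restriction maps of $E$ make $A$ a presheaf of algebras. Let $\mathcal G$ be the associated sheaf. Its stalks are $\mathcal G_x=\varinjlim_{V\ni x}A(V)$. Let $\iota(u)\in\mathcal G(U)$ be the image of $[u]$. Then $\iota$ is a linear sheaf morphism, and the relations say that $\iota|_F$ is a homomorphism.

**Step 2: injectivity.** Let $0\ne u\in E(U)$. Since $E$ is a sheaf, some germ $u_x$ is nonzero. There is a linear map
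$$\pi\colon E_x\to F_x\qquad\text{with}\qquad \pi|_{F_x}=\mathrm{id},\quad \pi(u_x)\neq0 .$$
Indeed, if $u_x\in F_x$, take any linear projection onto $F_x$. Otherwise define $\pi(f+cu_x)=f+c$ on $F_x\oplus\mathbb Cu_x$ and extend linearly to $E_x$.

By $(\ast)$, for each open $V\ni x$ the map $v\mapsto\pi(v_x)$ induces a homomorphism $A(V)\to F_x$. By uniqueness these homomorphisms are compatible with restriction, so they define a homomorphism $\mathcal G_x\to F_x$. It sends $\iota(u)_x$ to $\pi(u_x)\ne0$. Hence $\iota(u)\neq0$, which proves (a).

**Step 3: derivatives.** Like any linear endomorphism of $E(U)$, a derivative $D$ extends to a derivation of $S(U)$:
$$\widehat D\big([u_1]\cdots[u_m]\big)=\sum_{i=1}^m[u_1]\cdots[Du_i]\cdots[u_m].$$
Since $D$ is a derivation on $F(U)$, we have $\widehat D([1]-1)=0$ and
$$\widehat D\big([f][g]-[fg]\big)=\big([Df][g]-[(Df)g]\big)+\big([f][Dg]-[f\,Dg]\big)\in J(U).$$
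By the Leibniz rule, $\widehat D$ preserves $J(U)$, so it acts on $A(U)$. It commutes with restriction and therefore induces a derivation of $\mathcal G$ with $\widehat D\iota=\iota D$. This proves (b).

**Step 4: coordinate changes.** By (F3) and $(\ast)$, the rule $[u]\mapsto[\mu_*u]$ defines homomorphisms $A(U')\to A(\mu(U'))$ for open $U'\subseteq X'$. They respect restriction, composition and identities, because they do so on generators. In particular, $\mu^{-1}$ supplies their inverses. Passing to the associated sheaves proves (c).

**Step 5: fineness.** Given an open cover, take a partition of unity $(\eta_i)$ as in (F4). Multiplication by $\sigma(\eta_i)$ is a linear endomorphism of $\mathcal G$ supported in $\operatorname{supp}\eta_i$. These endomorphisms form a locally finite family, and their sum is multiplication by $\sigma(1)=1$. This proves (d) and completes the proof of Theorem 1. ∎

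## 3. Consequences of the proof

**Identities between derivatives.** The sheaf $\mathcal G$ is locally generated by $\iota(E)$, so derivations of $\mathcal G$ that agree on $\iota(E)$ are equal. Thus the $\widehat\partial_i$ commute. In (S), for vector fields $Y$ and $Z$,
$$[\widehat L_Y,\widehat L_Z]=\widehat L_{[Y,Z]},\qquad \widehat\mu\,\widehat L_Y\,\widehat\mu^{-1}=\widehat L_{\mu_*Y}.$$

**Universality.** Let $\mathcal H$ be a sheaf of algebras, and let $j\colon E\to\mathcal H$ be a linear sheaf morphism that is a homomorphism on $F$. By $(\ast)$ and the universal property of sheafification, there is a unique homomorphism $h\colon\mathcal G\to\mathcal H$ with $h\iota=j$. It intertwines any extensions of derivatives or coordinate changes, as one checks on generators. In particular, $\mathcal G$ maps canonically onto the subsheaf of algebras of $\mathcal G_{\rm loc}$ generated by $E$.

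**Other pairs of sheaves.** Steps 1–4 use only (F1)–(F3) and the fact that $F_x\neq0$. So (a)–(c) hold for every such pair on any topological space. For example, on a real-analytic manifold one may take $E$ to be the hyperfunctions and $F$ the real-analytic functions, with analytic vector fields and analytic diffeomorphisms. This gives a coordinate invariant embedding of hyperfunctions that preserves the product of analytic functions. For a Colombeau-type embedding of hyperfunctions, see [DVV2].

## Appendix. The Colombeau quotient

This appendix is not needed for Theorem 1.

**Theorem 2.** *The quotient $\mathcal G_{\rm loc}$ defined in [DN] is a sheaf and satisfies (a)–(d).*

We keep the definitions and general strategy of [DN]. Two devices shorten the argument. Test objects come from a sharp frequency cut-off and a slowly refined partition of unity. They are moved between open sets by the single formula (4).

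We use the standard topological facts of the linear theory [S, K1, K2]:

- The topologies of $E(U)$ and $F(U)$ are the projective ones with respect to any open cover.
- $F(U)$ is a complete locally convex algebra, continuously included in $E(U)$.
- Derivatives, coordinate changes and multiplication by elements of $F$ are continuous on both sheaves.
- $E(\mathbb R^n)$ is Montel, so weakly convergent sequences in it converge.

### A.1. Definitions

Throughout, $0<\varepsilon\le1$ and $t=1/\varepsilon$. Asymptotics of nets refer to $\varepsilon\to0$. For $\lambda>0$ and $s\ge0$ put
$$w_\lambda(s)=(1+s)^\lambda\ \text{ in (S)},\qquad w_\lambda(s)=\sup_p\frac{(\lambda s)^p}{M_p}\ \text{ in (U)}.$$
These functions are at least $1$ and are nondecreasing in $\lambda$ and $s$. Take $C_0=1$ and $H=2$ in (S), and assume without loss of generality that $H\ge2$ in (U). Then
$$w_\lambda(s+s')\le w_{H\lambda}(s)\,w_{H\lambda}(s'),\qquad w_\lambda^2\le C_0\,w_{H\lambda}.\tag{1}$$
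In (U), these follow from $s+s'\le2\max(s,s')$ and from (M.2) with $q=p$. Also in (U), every power of $t$ is $O(w_\lambda(t))$.

In the smooth and Beurling cases, the *gauges* are the functions $w_\lambda$. In the Roumieu case they are the functions
$$v_r(s)=\sup_p\frac{s^p}{M_p\,r_1\cdots r_p},\qquad 1\le r_1\le r_2\le\cdots\to\infty .$$
A net of numbers is *moderate* if it is $O(g(t))$ for some gauge $g$. It is *negligible* if it is $O(1/g(t))$ for every gauge $g$. A net in $F(U)$ has one of these properties if its image under every continuous seminorm does. Both properties can be tested on an open cover.

In the Roumieu case we need the following known description (compare [DVV1]):
$$(c_\varepsilon)\text{ is moderate}\iff c_\varepsilon=O(w_\lambda(t))\text{ for all }\lambda>0.\tag{2}$$
The forward implication holds because $v_r=O(w_\lambda)$ for all $r$ and $\lambda$.

For the converse, (1) gives $w_{\lambda/H}=o(w_\lambda)$. So there are $t_k\uparrow\infty$ with $|c_\varepsilon|\le w_{1/k}(t)$ for $t\ge t_k$. Choose $p_k\uparrow\infty$ such that, for $t\le t_{k+1}$, the supremum defining $w_{1/k}(t)$ is attained at some $p\le p_k$. Put $r_j=\min\{k:j\le p_k\}$. Then $w_{1/k}\le v_r$ on $[t_k,t_{k+1}]$, which proves (2).

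By (1) and (2), a product of two gauges is always $O$ of a gauge. Hence the moderate nets form an algebra in which the negligible nets are an ideal.

Let $\mathcal L(U)$ be the space of continuous linear maps $E(U)\to F(U)$, with the topology of bounded convergence. For $c\in\{0,1\}$, a *$c$-test object* on $U$ is a net $(\Phi_\varepsilon)$ in $\mathcal L(U)$ such that:

- **(T1)** $\Phi_\varepsilon u$ is moderate for all $u\in E(U)$.
- **(T2)** $\Phi_\varepsilon f-cf$ is negligible for all $f\in F(U)$.
- **(T3)** $\Phi_\varepsilon u\to cu$ in $E(U)$ for all $u\in E(U)$.
- **(T4)** For open $W\Subset W'\Subset U$ and all small $\varepsilon$, every $u$ with $u|_{W'}=0$ satisfies $(\Phi_\varepsilon u)|_W=0$.

A *test tuple* $\boldsymbol\Phi=(\Phi^0,\dots,\Phi^l)$, with $l\ge0$, is a $1$-test object followed by $l$ $0$-test objects.

Let $\mathcal B(U)$ be the algebra of maps $R\colon\mathcal L(U)\to F(U)$ that are smooth and local. *Smooth* means that $R$ takes smooth curves to smooth curves; the usual product and chain rules hold [KM]. *Local* means that, for every open $W\subseteq U$, the function $R(\Phi)|_W$ depends only on the map $u\mapsto(\Phi u)|_W$. Define the net
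$$R[\boldsymbol\Phi]_\varepsilon=\partial_{s_1}\cdots\partial_{s_l}\Big|_{s=0}R\Big(\Phi^0_\varepsilon+\sum_{i=1}^l s_i\Phi^i_\varepsilon\Big).$$
Call $R$ moderate, or negligible, if all the nets $R[\boldsymbol\Phi]$ are. By the product rule, the moderate elements form an algebra and the negligible ones an ideal. The quotient is $\mathcal G_{\rm loc}(U)$. The maps $\iota$ and $\sigma$ are given by $\iota(u)(\Phi)=\Phi u$ and $\sigma(f)(\Phi)=f$.

### A.2. Every open set has a 1-test object

Work first on $\mathbb R^n$, and put $\|f\|_\lambda=\int|\hat f(\xi)|\,w_\lambda(|\xi|)\,d\xi$. By (1),
$$\|fg\|_\lambda\le\|f\|_{H\lambda}\|g\|_{H\lambda}.$$
By Fourier inversion, each continuous seminorm of $F(\mathbb R^n)$ is dominated by a multiple of $\|\cdot\|_\lambda$ for all large $\lambda$ (Roumieu: for all $\lambda>0$).

Let $f\in F(\mathbb R^n)$ and $u\in E(\mathbb R^n)$ have compact support. The elementary Paley–Wiener bounds [S, K1] say that:

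- $\|f\|_\lambda<\infty$ for all $\lambda$ (Roumieu: for some $\lambda$);
- $\hat u(\xi)=O(w_\nu(|\xi|))$ for some $\nu$ (Roumieu: for all $\nu$).

For each integer $k\ge1$, choose finitely many $a_{kj},b_{kj}$, in $C_c^\infty$ in case (S) and in $\mathcal D^{(M_p)}$ in case (U), such that
$$\sum_ja_{kj}=1\text{ on }\{|x|\le k\},\qquad b_{kj}=1\text{ on }\operatorname{supp}a_{kj},\qquad \operatorname{diam}\operatorname{supp}b_{kj}\le 1/k .$$
All their norms $\|\cdot\|_\lambda$ are finite. Let $k=k(\varepsilon)$ tend to infinity so slowly that, for small $\varepsilon$,
$$\sum_j\|a_{kj}\|_k\|b_{kj}\|_k\le t .$$
Let $Q_\varepsilon$ be the Fourier multiplier with symbol $1_{\{|\xi|\le t\}}$. It is convolution with an even entire function. Define $P_\varepsilon\in\mathcal L(\mathbb R^n)$ by
$$P_\varepsilon v=\sum_j b_{kj}\,Q_\varepsilon(a_{kj}v).$$
This operator enlarges supports by at most $1/k(\varepsilon)$, which gives (T4). We check (T1)–(T3) for the compactly supported $u$ and $f$ above.

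*(T1).* By (1), $|\widehat{a_{kj}u}(\xi)|\le C\|a_{kj}\|_{H\nu}\,w_{H\nu}(|\xi|)$, with $C$ independent of $k$ and $j$. Since eventually $k\ge H\max(\lambda,\nu)$,
$$\|P_\varepsilon u\|_\lambda=O\big(t^{n+1}w_{H\nu}(t)\,w_{H\lambda}(t)\big).$$
So $P_\varepsilon u$ is moderate. In the Roumieu case, take $\lambda$ and $\nu$ arbitrarily small and use (1) and (2).

*(T2).* By (1), $\|(1-Q_\varepsilon)g\|_\lambda\le C_0\|g\|_{H\lambda}/w_\lambda(t)$. For small $\varepsilon$ we have $f-P_\varepsilon f=\sum_jb_{kj}(1-Q_\varepsilon)(a_{kj}f)$ and $k\ge H^3\lambda$. Therefore
$$\|f-P_\varepsilon f\|_\lambda\le \frac{C_0\,t\,\|f\|_{H^3\lambda}}{w_{H\lambda}(t)} .$$
In the smooth and Beurling cases this is $O(1/w_\lambda(t))$ for all $\lambda\ge1$. In the Roumieu case it is $O(1/w_\lambda(t))$ for some $\lambda>0$, and so $O(1/v_r(t))$ for all $r$. Thus $f-P_\varepsilon f$ is negligible.

*(T3).* The transpose $P_\varepsilon^\top$ is obtained by interchanging $a_{kj}$ and $b_{kj}$, so it satisfies the same estimate. For every test function $\varphi$ it follows that
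$$\langle P_\varepsilon u,\varphi\rangle=\langle u,P_\varepsilon^\top\varphi\rangle\to\langle u,\varphi\rangle .$$
The Montel property, applied along every sequence $\varepsilon\to0$, gives $P_\varepsilon u\to u$.

Now let $U\subseteq X$ be open. Choose a partition of unity $(\eta_i)$ in $F(U)$ and functions $\chi_i\in F(U)$ equal to $1$ near $\operatorname{supp}\eta_i$. Arrange that the supports of the $\chi_i$ are compact, form a locally finite family in $U$, and each lie in a chart. Put
$$\Theta_\varepsilon u=\sum_i\chi_iP_\varepsilon(\eta_iu),$$
computing each term in its chart (the identity chart in (U)). On a relatively compact open set only a fixed finite set of terms occurs, and $\sum_i\chi_i\eta_i=1$. Hence $\Theta$ is a $1$-test object on $U$.

### A.3. The sheaf property

Sections with compact support are extended by zero whenever necessary.

**Restriction.** Let $W\subseteq V\subseteq U$ be open. Say that $\Phi\in\mathcal L(U)$ and $\Psi\in\mathcal L(V)$ *match on $W$* if $\Phi u=\Psi(u|_V)$ on $W$ for all $u\in E(U)$. Given $\Psi$ and $W\Subset V$, one matching operator is $\Phi u=\chi\Psi(u|_V)$, where $\chi\in F(V)$ has compact support and equals $1$ near $\overline W$.

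For $R\in\mathcal B(U)$, define $R|_V$ by
$$R|_V(\Psi)=R(\Phi)\ \text{ on }W\quad\text{whenever $\Phi$ and $\Psi$ match on }W.\tag{3}$$
Locality of $R$ shows that these prescriptions agree on overlaps and that $R|_V$ is local. It is smooth because, for each $W\Subset V$, the operator $\Phi$ above depends linearly and continuously on $\Psi$. Restriction is transitive because matching is. It is a homomorphism and commutes with $\iota$ and $\sigma$.

**Moderateness and negligibility are local.** Take $W\Subset V\subseteq U$ and $\chi$ as above. Let $\Phi$ be a $c$-test object on either of the sets $U,V$, and let $\Theta$ be a $1$-test object on the other. Then
$$u\longmapsto\chi\,\Phi_\varepsilon(\chi u)+c\,(1-\chi^2)\,\Theta_\varepsilon u\tag{4}$$
is a $c$-test object on the other set. Indeed, multiplication by a cut-off is continuous and does not enlarge supports, and $c\chi^2+c(1-\chi^2)=c$. By (T4), the operator (4) matches $\Phi_\varepsilon$ on $W$ for small $\varepsilon$.

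So every test tuple on either set eventually matches, on $W$, a test tuple on the other. For such tuples $\boldsymbol\Phi$ on $U$ and $\boldsymbol\Psi$ on $V$, differentiating (3) gives $R|_V[\boldsymbol\Psi]=R[\boldsymbol\Phi]$ on $W$ for small $\varepsilon$.

Consequently, $R$ is moderate (or negligible) if and only if its restrictions to the members of an open cover are. Thus $\mathcal G_{\rm loc}$ is a presheaf satisfying the uniqueness axiom.

**Gluing.** Let $(U_i)$ cover $U$, and let $R_i\in\mathcal B(U_i)$ be moderate, with negligible differences on overlaps. By uniqueness we may refine the cover, so assume it is locally finite and $U_i\Subset U$. Choose a subordinate partition of unity $(\eta_i)$, and compactly supported $\chi_i\in F(U_i)$ equal to $1$ near $\operatorname{supp}\eta_i$. Define $R\in\mathcal B(U)$ by
$$R(\Phi)=\sum_i\eta_iR_i(\Phi_i),\qquad\text{where }\ \Phi_iv=\Phi(\chi_iv)|_{U_i}.$$

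Each point of $U_j$ has a neighbourhood $V\subseteq U_j$ that meets only finitely many of the sets $\operatorname{supp}\eta_i$, and such that $V\subseteq U_i$ and $\chi_i=1$ on $V$ for those $i$. For those $i$, whenever $\Phi$ matches $\Psi\in\mathcal L(V)$ on $W$, so does $\Phi_i$. Summing over them, (3) gives
$$R|_V-R_j|_V=\sum_i\eta_i\,\big(R_i|_V-R_j|_V\big),$$
which is negligible. Hence $R$ is moderate, and its class restricts to the class of each $R_j$. So $\mathcal G_{\rm loc}$ is a sheaf.

### A.4. Properties (a)–(d)

**(a)** The net $\iota(u)[\boldsymbol\Phi]$ is $\Phi^0_\varepsilon u$, $\Phi^1_\varepsilon u$ or $0$, according as $l=0$, $l=1$ or $l\ge2$. So $\iota(u)$ is moderate by (T1), and $\iota(f)-\sigma(f)$ is negligible by (T2). The map $\sigma$ is plainly a homomorphism. If $\iota(u)$ is negligible, then $u=\lim\Theta_\varepsilon u=0$.

**(b)** Write $\Phi'=D\Phi-\Phi D$, and put
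$$(\widehat DR)(\Phi)=D(R(\Phi))-dR(\Phi)(\Phi').$$
Both terms obey the Leibniz rule, and $\widehat D\iota=\iota D$. The map $\Phi\mapsto\Phi'$ preserves matching, including in the case $V=U$. So $\widehat D$ preserves locality and commutes with restriction. The same map sends $c$-test objects to $0$-test objects. By the chain rule,
$$(\widehat DR)[\boldsymbol\Phi]=D\big(R[\boldsymbol\Phi]\big)-R[\Phi^0,\dots,\Phi^l,(\Phi^0)']-\sum_{i=1}^lR[\Phi^0,\dots,(\Phi^i)',\dots,\Phi^l].$$
Hence $\widehat D$ preserves moderateness and negligibility.

**(c)** Put $(\widehat\mu R)(\Phi)=\mu_*R(\mu_*^{-1}\Phi\mu_*)$. Conjugation by the topological sheaf isomorphism $\mu_*$ preserves (T1)–(T4) and matching. So $\widehat\mu$ induces the required functorial isomorphism, and $\widehat\mu\iota=\iota\mu_*$.

**(d)** Step 5 of Section 2 applies unchanged. ∎

## References

[C] J. F. Colombeau, *New Generalized Functions and Multiplication of Distributions*, North-Holland, 1984.

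[DN] A. Debrouwere and E. A. Nigsch, Sheaves of nonlinear generalized function spaces, *New York J. Math.* 23 (2017), 1751–1789. Theorem numbers refer to arXiv:1707.01568.

[DVV1] A. Debrouwere, H. Vernaeve and J. Vindas, Optimal embeddings of ultradistributions into differential algebras, arXiv:1601.03512.

[DVV2] A. Debrouwere, H. Vernaeve and J. Vindas, A non-linear theory of infrahyperfunctions, arXiv:1701.06996.

[GFKS] M. Grosser, E. Farkas, M. Kunzinger and R. Steinbauer, On the foundations of nonlinear generalized functions I, II, *Mem. Amer. Math. Soc.*, no. 729 (2001).

[GKSV] M. Grosser, M. Kunzinger, R. Steinbauer and J. A. Vickers, A global theory of algebras of generalized functions, *Adv. Math.* 166 (2002), 50–72.

[K1] H. Komatsu, Ultradistributions I: Structure theorems and a characterization, *J. Fac. Sci. Univ. Tokyo Sect. IA* 20 (1973), 25–105.

[K2] H. Komatsu, Ultradistributions II: The kernel theorem and ultradistributions with support in a submanifold, *J. Fac. Sci. Univ. Tokyo Sect. IA* 24 (1977), 607–628.

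[KM] A. Kriegl and P. W. Michor, *The Convenient Setting of Global Analysis*, Amer. Math. Soc., 1997.

[Kö] H. König, *Multiplikationstheorie der verallgemeinerten Distributionen*, Bayer. Akad. Wiss. Math.-Nat. Kl. Abh. (N.F.) 82, 1957.

[N1] E. A. Nigsch, A new approach to diffeomorphism invariant algebras of generalized functions, *Proc. Edinburgh Math. Soc.* (2015); arXiv:1303.3102.

[N2] E. A. Nigsch, The functional analytic foundation of Colombeau algebras, *J. Math. Anal. Appl.* 421 (2015), 415–435.

[N3] E. A. Nigsch, Colombeau algebras without asymptotics, arXiv:1704.08167.

[S] L. Schwartz, *Théorie des distributions*, Hermann, 1966.

[V] H. Vernaeve, Optimal embeddings of distributions into algebras, *Proc. Edinburgh Math. Soc.* 46 (2003).
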